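\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\RH}{\mathrm{RH}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Noise sensitivity under optimal moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

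\begin{document}

\begin{abstract}
We find sharp moment conditions for the Benjamini--Kalai--Schramm criterion on general product spaces. In the linear setting of Caravenna and Donadini, the criterion holds if and only if $L^1$ and $L^2$ norms are comparable in each variable, so no moment above two is needed. We then prove a level-$d$ inequality which requires no linear structure and survives composition with Lipschitz maps. It uses moments of order $d+1$, and this order is optimal. As a result, small influences imply enhanced noise sensitivity when all moments are controlled, while no finite number of moments suffices.

As an application, we remove the finite support hypothesis from the asymptotic independence of critical 2D polymer partition functions and white noise.
\end{abstract}

\maketitle

\section{Introduction}

A function $f(\omega)$ of independent random variables is \emph{noise sensitive} if it decorrelates when a small fraction of the variables is resampled. For Boolean functions of bits, Benjamini, Kalai and Schramm \cite{BKS} showed that this happens whenever the sum of squared influences is small. We call this the \emph{BKS criterion}.

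Caravenna and Donadini \cite{CD} extended the criterion to real functions of general variables. They assume that, in each variable, $f$ lies in a vector space on which the $L^2$ norm controls an $L^q$ norm with $q>2$. They also introduced \emph{enhanced noise sensitivity}, which asks for asymptotic independence, and deduced it from the criterion for i.i.d.\ variables with finitely many values. In \cite[Section~2.7]{CD} they ask how far the first assumption can be relaxed, and whether the enhanced statement extends beyond finite support.

\smallskip

We address both questions. For classical noise sensitivity, the exact condition is that \emph{the $L^1$ norm controls the $L^2$ norm} (Theorem~\ref{th:linear}). For enhanced noise sensitivity the answer is different. Our main result (Theorem~\ref{th:level}) bounds the $d$-th chaos of any Lipschitz function of $f$, under a \emph{reverse H\"older inequality of order $d+1$} in each single variable. No vector spaces are involved, and $f$ may take values in a metric space. This gives enhanced noise sensitivity when moments of all orders are controlled (Theorem~\ref{th:enhanced}). The order $d+1$ cannot be lowered, even for polynomial chaos (Theorem~\ref{th:sharp}).

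\smallskip

These results are stated in Section~\ref{sec:results} and applied to directed polymers in Section~\ref{sec:polymer}. Sections~\ref{sec:setting}--\ref{sec:sharp} contain the proofs, except for two auxiliary lemmas, which are proved in the appendix.

\section{Main results for noise sensitivity}\label{sec:results}

Let $\omega=(\omega_i)_{i\in\T}$ be independent random variables with laws $\mu_i$, where $\T$ is finite or countable. We obtain $\omega^\eps$ by resampling each variable independently with probability $\eps\in(0,1)$. We write $\E_k$ for integration over $\omega_k$, and for real $f$ we set
\[
\delta_kf:=f-\E_kf,\qquad \cW[f]:=\sum_{k\in\T}\E[|\delta_kf|]^2 .
\]
The chaos component of degree $d$ of $g\in L^2$ is denoted by $g^{(d)}$, see Section~\ref{sec:setting}. The letter $C$ stands for a large universal constant, which may change from line to line.

\subsection{Known results}

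A sequence $(f_N)$ is noise sensitive if $\Cov[f_N(\omega^\eps),f_N(\omega)]\to0$ for every $\eps$. Keller and Kindler \cite{KK} bounded this covariance by a power of $\cW[f_N]$ for functions of bits. For real functions of bits one has
\begin{equation}\label{eq:power}
\frac{\Cov[f(\omega^\eps),f(\omega)]}{\Var[f]}\le\Big(\frac{\cW[f]}{\Var[f]}\Big)^{\gamma},
\end{equation}
with $\gamma=\eps/(2-\eps)$ in the symmetric case. This is due to van Handel, as reported in \cite{CD}, and the exponent is optimal \cite[Theorem~2.19]{CD}. Biased bits are treated in \cite{IZ}, and a two-function version is proved in \cite{AHT}.

For general variables, a bound of this type is given in \cite[Theorem~2.9]{CD}. It assumes that $\omega_i\mapsto f(\omega)$ a.s.\ belongs to a vector space $\cV_i$ such that, for some $q>2$,
\begin{equation}\label{eq:CD}
\|v\|_q\le M_q\|v\|_2\qquad\text{for all } i\in\T \text{ and all centred }v\in\cV_i .
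\end{equation}
The main example is \emph{polynomial chaos}, that is, multilinear functions of centred real variables with unit variance and bounded $q$-th moments. The class defined by \eqref{eq:CD} is not stable under $f\mapsto\varphi(f)$, which is why the enhanced statement \cite[Theorem~2.15]{CD} is limited to finite support.

A different line of work on general product spaces starts with Bourgain \cite{Bou} and leads to hypercontractivity for \emph{global} functions \cite{KLLM,KLM}. It includes a sharp level-$d$ inequality \cite{KLM}, under uniform bounds on the restrictions of a function to several fixed coordinates. Our proof borrows ideas from these works, but our hypothesis involves one coordinate at a time and only finite moments.

\subsection{Our setting}

We use two assumptions. The first one keeps the vector spaces of \cite{CD} and weakens \eqref{eq:CD}.

\begin{assumption}[Linear setting]\label{as:linear}
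We have $f\in L^2$, and for each $i$ the map $\omega_i\mapsto f(\omega)$ a.s.\ belongs to a closed separable subspace $\cV_i\subseteq L^2(\mu_i)$ containing the constants. Moreover $\kappa_1<\infty$, where for $p\in[1,2)$ we let $\kappa_p\in[1,\kappa_1]$ be the least constant such that
\[
\|v\|_2\le\kappa_p\|v\|_p\qquad\text{for all }i\in\T\text{ and all centred }v\in\cV_i .
\]
\end{assumption}

By H\"older's inequality, \eqref{eq:CD} gives $\kappa_1\le M_q^{q/(q-2)}$. On the other hand, Assumption~\ref{as:linear} covers every polynomial chaos in i.i.d.\ variables with \emph{finite variance}.

For the second assumption, let $f$ be measurable with values in a separable metric space. Writing $\omega^{k\to x}$ for $\omega$ with $\omega_k$ replaced by $x$, define
\[
\nabla_kf(\omega):=\int\dist\big(f(\omega),f(\omega^{k\to x})\big)\,\mu_k(\mathrm dx),
\qquad \cW_*[f]:=\sum_{k\in\T}\E[\nabla_kf]^2 .
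\]
For real $f$ we have $|\delta_kf|\le\nabla_kf\le|\delta_kf|+\E_k|\delta_kf|$, hence $\cW[f]\le\cW_*[f]\le4\cW[f]$.

\begin{assumption}[Reverse H\"older condition]\label{as:RH}
Given $q\in[2,\infty]$ and $K\ge1$, we say that $f$ satisfies $\RH(q,K)$ if, for every $k\in\T$ and a.e.\ $(\omega_j)_{j\ne k}$,
\[
\|\nabla_kf\|_{L^q(\mu_k)}\le K\,\|\nabla_kf\|_{L^1(\mu_k)} .
\]
\end{assumption}

\begin{example}\label{ex:RH}
\leavevmode
\begin{enumerate}
\item Condition \eqref{eq:CD} implies $\RH(q,K)$ with $K=1+M_q^{2(q-1)/(q-2)}$.
\item If each $\mu_i$ is purely atomic with atoms of mass at least $1/K$, then every $f$ satisfies $\RH(\infty,K)$.
\item Let the $\omega_i$ be i.i.d., non-degenerate, with all exponential moments. Suppose that in each variable $f$ has the form $x\mapsto\log(a+b\,e^{\beta x})$ with $a,b\ge0$, as does the free energy of a directed polymer. The derivative at $x$ lies within a factor $e^{\beta|x|}$ of the derivative at $0$. Hence $f$ satisfies $\RH(q,K_q)$ for every $q<\infty$, with $K_q$ depending only on $q$, $\beta$ and the law of $\omega_i$.
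\item Equip $\R^m$ with the $\ell^1$ distance. If $f_1,\dots,f_m$ satisfy $\RH(q,K)$, so does $f=(f_1,\dots,f_m)$, and $\cW_*[f]\le m\sum_j\cW_*[f_j]$.
\end{enumerate}
\end{example}

\subsection{The criterion in the linear setting}

Our first result extends \cite[Theorems~2.9 and~2.10]{CD} to their largest possible range.

\begin{theorem}[BKS criterion without higher moments]\label{th:linear}
Let $f$ be non-constant and satisfy Assumption~\ref{as:linear}. For every $p\in(1,2)$, the bound \eqref{eq:power} holds with
\begin{equation}\label{eq:gamma}
\gamma=\theta\,\min\Big\{1,\frac{\log(1-\eps)}{\log\varrho}\Big\},
\qquad \theta:=\frac2p-1,\quad\varrho:=\frac{p-1}{\kappa_p^2}.
\end{equation}
In particular, if $\kappa_1$ and $\Var[f_N]$ are bounded along a sequence $(f_N)$, then $\cW[f_N]\to0$ implies noise sensitivity. This implication fails for every family of pairs $(\mu_i,\cV_i)$ over which $\kappa_1$ is unbounded.
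\end{theorem}

\begin{remark}[The exponent]
For $\kappa_1=1$, the choice $p=2-\eps$ gives the optimal value $\eps/(2-\eps)$. As $\kappa_1\to\infty$, the choice $\theta=1-1/\log\kappa_1$ gives
\[
\gamma\ge(1-o(1))\,\frac{\log\frac1{1-\eps}}{2\log\kappa_1},
\]
which is optimal too. Indeed, let $\omega_i\in\{0,\pm\kappa_1\}$ be symmetric with unit variance, and let $f=\omega_1\cdots\omega_n$ with $n$ large. The covariance is $(1-\eps)^n$, while $\cW[f]=n\kappa_1^{-2n}$.
\end{remark}

\subsection{Enhanced noise sensitivity}

We now state our main result.

\begin{theorem}[Level-$d$ inequality]\label{th:level}
Let $d\ge1$ and let $f$ satisfy $\RH(d+1,K)$. Let $g=\varphi(f)\in L^2$, where $\varphi$ is real and $1$-Lipschitz. Set $W:=\cW_*[f]$ and $V:=\Var[g]$. Then, for every integer $r\ge2$,
\begin{equation}\label{eq:level}
\|g^{(d)}\|_2^2\le(Cr)^{4d}K^{d+1}\,W+e^{-rd}\,V .
\end{equation}
Consequently, if $0<W<\infty$,
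\begin{equation}\label{eq:levellog}
\|g^{(d)}\|_2^2\le K^{d+1}\,W\,\Big(C+\frac Cd\log^+\frac VW\Big)^{4d}.
\end{equation}
\end{theorem}

For real $f\in L^2$ one may take $\varphi(x)=x$, so this is also a BKS theorem for $f$ itself, with no linear structure. Summing over the levels gives the following.

\begin{theorem}[Enhanced noise sensitivity]\label{th:enhanced}
Under the hypotheses of Theorem~\ref{th:level},
\begin{equation}\label{eq:cov}
\Cov[g(\omega^\eps),g(\omega)]\le(CK^2)^d\sqrt{WV}+(1-\eps)^{d+1}V .
\end{equation}
If $f$ satisfies $\RH(\infty,K)$ and $V>0$, then for a universal $c>0$
\begin{equation}\label{eq:covinf}
\Cov[g(\omega^\eps),g(\omega)]\le2V\,(W/V)^{c\,\eps/\log(2K)} .
\end{equation}

Let now $(f_N)$ satisfy $\RH(q,K)$ for fixed $q<\infty$ and $K$, and let $\cW_*[f_N]\to0$. Then, for all bounded Lipschitz $\varphi,\psi$,
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}\big|\Cov[\varphi(f_N(\omega^\eps)),\psi(f_N(\omega))]\big|
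\le(1-\eps)^{\lfloor q\rfloor}\,\|\varphi\|_\infty\|\psi\|_\infty .
\end{equation}
In particular, if for every $q<\infty$ there is $K_q$ such that all $f_N$ satisfy $\RH(q,K_q)$, then this covariance tends to zero.
\end{theorem}

No bound on the variance of $f_N$ is required. By Example~\ref{ex:RH}, this contains \cite[Theorem~2.15]{CD}. It also applies whenever \eqref{eq:CD} holds for all $q$, for instance to polynomial chaos in Gaussian, uniform or exponential variables.

\subsection{Optimality}

The moment order $d+1$ in Theorem~\ref{th:level} is exact.

\begin{theorem}[Counterexamples]\label{th:sharp}
Let $q\ge2$ be real and let $d>q-1$ be an integer. Fix $b\in(1,2)$ with $q-b<d(2-b)$, which holds for $b$ close to $1$. There are independent symmetric variables $(\omega_i)$, with unit variance and $\sup_i\|\omega_i\|_q<\infty$, for which the following exist.
\begin{enumerate}
\item A sequence of polynomial chaos $f_N$, bounded in $L^b$, such that
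\[
\cW[f_N]\to0\qquad\text{and}\qquad\liminf_{N\to\infty}\big\|(\cos(\pi f_N))^{(d)}\big\|_2^2\ge4e^{-4}.
\]
\item A sequence of real functions $h_N$, bounded in $L^2$ and satisfying $\RH(q,12)$, such that
\[
\cW[h_N]\to0\qquad\text{and}\qquad\liminf_{N\to\infty}\|h_N^{(d)}\|_2^2\ge1 .
\]
\end{enumerate}
\end{theorem}

Taking $d=\lfloor q\rfloor$ shows that the power of $1-\eps$ in \eqref{eq:limsup} cannot be improved. By part~(1), the statement of \cite[Theorem~2.15]{CD} becomes false if finite support is replaced by \eqref{eq:CD} for a single $q$, however large. By part~(2), without the linear structure even the classical criterion fails under finitely many moments.

\begin{remark}[The other parameters]
The power of $K$ in \eqref{eq:levellog} is sharp. For Bernoulli variables of mean $p\to0$ and $g=f=\prod_{i\le d}(\omega_i-p)/\sqrt{p(1-p)}$, we have $\|g^{(d)}\|_2=1$, $W\asymp p^d$ and $K^{d+1}\asymp p^{-d}$. The dependence on $W$ is sharp up to the power of the logarithm. That power must be at least $d-1$, as the indicator that $n$ fair bits all equal $1$ shows.
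\end{remark}

\subsection{Concluding remarks}

One case is not settled here. Suppose that $f_N$ satisfies Assumption~\ref{as:linear}, or \eqref{eq:CD} for a single $q$, \emph{and} has bounded variance. We do not know whether $\cW[f_N]\to0$ then implies enhanced noise sensitivity. This case is borderline: for $d$ large, the sequence in Theorem~\ref{th:sharp}(1) is bounded in $L^b$ for any prescribed $b<2$.

The answer is positive for non-decreasing functions of real variables, by an argument of Newman \cite{New}. If $f$ is non-decreasing and $\varphi,\psi$ are $1$-Lipschitz, then $f\pm\varphi(f)$ and $f\pm\psi(f)$ are non-decreasing. The Harris inequality gives $\Cov[u(\omega^\eps),v(\omega)]\ge0$ for non-decreasing $u,v\in L^2$. Adding these inequalities in pairs yields
\[
\big|\Cov[\varphi(f(\omega^\eps)),\psi(f(\omega))]\big|\le\Cov[f(\omega^\eps),f(\omega)],
\]
and Theorem~\ref{th:linear} applies to the right-hand side.

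\section{Application to 2D directed polymers and SHF}\label{sec:polymer}

Let $(\omega(n,z))_{n\in\mathbb N,\,z\in\mathbb Z^2}$ be i.i.d.\ with mean zero, unit variance and $\E[e^{\beta_0|\omega(n,z)|}]<\infty$ for some $\beta_0>0$. Set $\lambda(\beta):=\log\E[e^{\beta\omega(n,z)}]$. Let $S,S'$ be independent simple random walks on $\mathbb Z^2$, with law $\mathrm P$. We fix $\vartheta\in\R$ and choose $\beta_N\to0$ in the critical window
\[
e^{\lambda(2\beta_N)-2\lambda(\beta_N)}-1=\frac{1+(\vartheta+o(1))/\log N}{\sum_{n\le N}\mathrm P(S_n=S'_n)} .
\]
For $0\le s<t$ and $u,v\in C_c(\R^2)$, the averaged partition function is (omitting integer parts)
\[
Z_N:=\frac1N\sum_{x,y\in\mathbb Z^2}u\big(\tfrac x{\sqrt N}\big)v\big(\tfrac y{\sqrt N}\big)\,
\mathrm E\Big[e^{\sum_{Ns<n\le Nt}(\beta_N\omega(n,S_n)-\lambda(\beta_N))}\one_{\{S_{Nt}=y\}}\,\Big|\,S_{Ns}=x\Big].
\]
We use two known facts. Jointly in $(s,t,u,v)$, the variables $Z_N$ converge in law to the critical 2D Stochastic Heat Flow (SHF) \cite{CSZ}. Moreover $\cW[Z_N]=O(1/\log N)$, see \cite[Proposition~3.4 and the proof of Theorem~3.2]{CD}; this estimate does not use finite support.

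The rescaled disorder $\xi_N(\phi):=N^{-1}\sum_{n,z}\phi(n/N,z/\sqrt N)\,\omega(n,z)$, for $\phi\in C_c([0,\infty)\times\R^2)$, converges in law to white noise. The next result was obtained in \cite{CD} for finitely valued disorder. An analogue for the stochastic heat equation is in \cite{GT}.

\begin{theorem}
Let $f_N$ be a finite vector of averaged partition functions. Then
\[
\Cov[\varphi(f_N(\omega^\eps)),\psi(f_N(\omega))]\to0
\]
for all $\eps\in(0,1)$ and all bounded Lipschitz $\varphi,\psi$. Moreover, in the sense of finite-dimensional distributions, $(Z_N,\xi_N)$ converges to the SHF and an independent white noise.
\end{theorem}

\begin{proof}
In each variable, $Z_N$ is an affine function of $\zeta:=e^{\beta_N\omega(n,z)-\lambda(\beta_N)}-1$. Hence it satisfies $\RH(q,K)$ with $K=2\|\zeta\|_q/\|\zeta\|_1$. For every $q<\infty$ this stays bounded as $N\to\infty$, because $\zeta/\beta_N\to\omega(n,z)$ in $L^q$. The first claim follows from Theorem~\ref{th:enhanced} and Example~\ref{ex:RH}(4).

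Let $g_N:=\varphi(f_N)$ and $w_N:=\psi(\xi_N(\phi_1),\dots,\xi_N(\phi_\ell))$, with $\varphi,\psi$ bounded and Lipschitz. We have $\sum_dd\,\|w_N^{(d)}\|_2^2=\sum_k\|\delta_kw_N\|_2^2\le A$ for some $A$ independent of $N$. Therefore
\[
|\Cov[g_N,w_N]|\le\|\psi\|_\infty\sum_{d=1}^D\|g_N^{(d)}\|_2+\|\varphi\|_\infty\sqrt{A/D}.
\]
By Theorem~\ref{th:level}, this vanishes as $N\to\infty$ and then $D\to\infty$.
\end{proof}

\section{General setting}\label{sec:setting}

\subsection{Chaos decomposition}

For $J\subseteq\T$, let $\cF_J:=\sigma(\omega_i:i\in J)$ and let $\E_J$ denote integration over $(\omega_i)_{i\in J}$. We write $J\cup k$ for $J\cup\{k\}$. For finite $A$ we set $\delta_A:=\prod_{i\in A}\delta_i$.

Every $g\in L^2$ has an orthogonal expansion $g=\sum_Sg_S$ over finite $S\subseteq\T$, where $g_S:=\delta_S\E_{\T\setminus S}\,g$, see \cite[Section~8.3]{OD} or \cite[Section~4]{CD}. Setting $g^{(d)}:=\sum_{|S|=d}g_S$, we have
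\begin{equation}\label{eq:chaos}
\begin{gathered}
\E_Jg=\sum_{S\cap J=\emptyset}g_S,\qquad\delta_Ag=\sum_{S\supseteq A}g_S,\\
\Cov[g(\omega^\eps),h(\omega)]=\sum_{d\ge1}(1-\eps)^d\,\E[g^{(d)}h^{(d)}].
\end{gathered}
\end{equation}
The components $(g_S)_{S\supseteq A}$ remain orthogonal conditionally on $\cF_A$, since two distinct such sets differ at an index outside $A$.

\subsection{Two auxiliary lemmas}

The following variants of known estimates are proved in the appendix. In both, the index set is finite. The first is a form of global hypercontractivity, compare \cite{Bou,KLLM}.

\begin{lemma}[Moment bound]\label{lem:moment}
Fix $\ell\ge0$. For each set $P$ with $|P|=\ell$, let $u_P$ be $\cF_P$-measurable. Suppose that $\sum_{P\supseteq B}\E[u_P^2\,|\,\cF_B]\le s^2$ a.s.\ for every $B$, including $B=\emptyset$. Then, for every integer $r\ge1$,
\[
\Big\|\sum_P\delta_Pu_P\Big\|_{2r}\le(5r)^\ell s .
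\]
\end{lemma}

The second is a consequence of Shearer's entropy inequality \cite{CGFS}.

\begin{lemma}[Random restrictions]\label{lem:entropy}
Let $X\ge0$ be a function of independent variables $(z_i)$, with $\E[X]=1$ and $\E[X^2]<\infty$. Let $G$ be an independent random set containing each index with probability $\alpha$, and set $X_G:=\E[X\,|\,G,(z_i)_{i\in G}]$. Then
\[
\P\big(X_G\ge\tfrac12\big)\ge\tfrac14\exp\big(-4-4\alpha\log\E[X^2]\big).
\]
\end{lemma}

\section{Proof of the noise sensitivity criteria}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:linear}}

We follow the martingale argument of \cite[Section~5]{CD}. The difference is that we prove hypercontractivity from $L^p$ to $L^2$ directly, rather than by duality from $L^q$. That comparison of moments yields hypercontractivity is a classical principle \cite{KS}.

Let $\mathcal H$ be the space of $h\in L^2$ such that $\omega_i\mapsto h(\omega)$ a.s.\ belongs to $\cV_i$, for all $i$. The orthogonal projection onto $\cV_i$, acting on the $i$-th variable, commutes with every $\E_J$. Hence each $\E_J$ preserves $\mathcal H$. Since $\cW[\E_Jf]\le\cW[f]$, by martingale convergence we may assume $\T=\{1,\dots,n\}$.

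The convexity inequality of Ricard and Xu \cite{RX} states that, for $p\in(1,2]$, constant $a$ and centred $v$,
\[
a^2+(p-1)\|v\|_p^2\le\|a+v\|_p^2 .
\]
Let $T_i:=\E_i+\sqrt\varrho\,\delta_i$. By the definition of $\varrho$, we obtain $\|T_ih\|_{L^2(\mu_i)}\le\|h\|_{L^p(\mu_i)}$ for all $h\in\cV_i$.

We now tensorise. Write $T:=T_1\cdots T_n=T_nT'$, $x=\omega_n$ and $y=(\omega_i)_{i<n}$. For $h\in\mathcal H$, the one-variable bound, Minkowski's inequality and induction on $n$ give
\[
\|Th\|_2\le\big\|\,\|T'h\|_{L^p(\mathrm dx)}\big\|_{L^2(\mathrm dy)}
\le\big\|\,\|T'h\|_{L^2(\mathrm dy)}\big\|_{L^p(\mathrm dx)}\le\|h\|_p .
\]

Apply this to $h_k:=\E[\delta_kf\,|\,\cF_{\{1,\dots,k\}}]=\sum_{\max S=k}f_S\in\mathcal H$. We have $\|h_k\|_1\le\E|\delta_kf|$ and $\sum_k\|h_k\|_2^2=\Var[f]$. Using H\"older's inequality twice,
\[
\sum_{d\ge1}\varrho^d\|f^{(d)}\|_2^2=\sum_k\|Th_k\|_2^2
\le\sum_k\|h_k\|_1^{2\theta}\|h_k\|_2^{2-2\theta}\le\cW[f]^\theta\Var[f]^{1-\theta}.
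\]
By \eqref{eq:chaos}, this proves the claim when $1-\eps\le\varrho$. Otherwise $1-\eps=\varrho^s$ with $s\in(0,1)$. We then conclude by Jensen's inequality for $x\mapsto x^s$, with weights $\|f^{(d)}\|_2^2/\Var[f]$.

The criterion for sequences follows because $\kappa_p\le\kappa_1$. If $\kappa_1$ is unbounded over a family, pick centred $v_N$ in its spaces with $\|v_N\|_2=1$ and $\|v_N\|_1\to0$. Viewing $v_N$ as a function of one variable, we get $\cW[v_N]\to0$, while the covariance equals $1-\eps$. \qed

\subsection{Preparation for Theorem~\ref{th:level}}

Put $F_k:=\nabla_kf$ and $I_k:=\E[F_k]$. We may assume $W=\sum_kI_k^2<\infty$. Only three properties will be used: for $i\ne k$,
\begin{align}
|\delta_kg|&\le F_k,\label{eq:P1}\\
\E_kF_k&\le\E_i\E_kF_k+2\,\E_kF_i,\label{eq:P2}\\
\E_k[F_k^{d+1}]&\le K^{d+1}(\E_kF_k)^{d+1}.\label{eq:P3}
\end{align}
The first holds because $\varphi$ is $1$-Lipschitz, and the third is $\RH(d+1,K)$. For the second, display the $k$-th and $i$-th arguments of $f$. Apply the triangle inequality along
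\[
f(x,y),\quad f(x,y'),\quad f(x',y'),\quad f(x',y),
\]
and integrate over $x,x'\sim\mu_k$ and $y'\sim\mu_i$.

These properties persist when $g$ and the $F_k$, $k\notin J$, are replaced by $\E_Jg$ and $\E_JF_k$. For \eqref{eq:P3} this is Minkowski's inequality. By martingale convergence, \emph{we may therefore assume that $\T$ is finite}.

We fix $d\ge1$ and $r\ge2$. Below, $A$ and $A'$ range over non-empty subsets of $\T$ with at most $d$ elements. The plan is as follows. We first localise $\|g^{(d)}\|_2^2$ on a sparse family of events $R_A\in\cF_A$. On $R_A$, we bound a partial average of $|\delta_Ag|$ from below with substantial probability. We then bound the same average from above, pointwise, in terms of a single coordinate.

\subsection{Reduction to sparse events}

Define the non-negative $\cF_A$-measurable variables $s_A,\tau_A$ by
\[
s_A^2:=\sum_{S\supseteq A,\ |S|=d}\E[g_S^2\,|\,\cF_A],\qquad
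\tau_A^2:=\sum_{S\supseteq A}2^{-|S\setminus A|}\,\E[g_S^2\,|\,\cF_A].
\]
Since $\sum_{a\le d}\binom na2^{a-n}\le2^d$ for all $n$, we have
\begin{equation}\label{eq:sums}
\sum_A\E[s_A^2]\le2^d\|g^{(d)}\|_2^2,\qquad\sum_A\E[\tau_A^2]\le2^dV .
\end{equation}
For $A\subseteq S$ with $|S|=d$, consider the event
\[
\Gamma_{A,S}:=\{s_A\ge s_B\text{ for all non-empty }B\subseteq S\}\in\cF_S .
\]
Then define
\begin{gather*}
m_A:=\sum_{S\supseteq A,\ |S|=d}\E[g_S^2\one_{\Gamma_{A,S}}\,|\,\cF_A]\le s_A^2,\\
R_A:=\big\{m_A>2^{-d-1}s_A^2\big\}\cap\big\{s_A^2>2^{-d-1}e^{-rd}\tau_A^2\big\},\qquad
N_k:=\sum_{A\ni k}\one_{R_A}.
\end{gather*}

\begin{lemma}\label{lem:sparse}
We have
\begin{equation}\label{eq:reduction}
\|g^{(d)}\|_2^2\le e^{-rd}V+2\sum_A\E[s_A^2\one_{R_A}].
\end{equation}
Moreover, $\E[N_k\,|\,\cF_A]\le4^d$ whenever $k\in A$.
\end{lemma}

\begin{proof}
For fixed $S$, the events $\Gamma_{A,S}$ cover the probability space. Hence $\|g^{(d)}\|_2^2\le\sum_A\E[m_A]$. Outside $R_A$ we have $m_A\le2^{-d-1}(s_A^2+e^{-rd}\tau_A^2)$. Together with \eqref{eq:sums}, this gives \eqref{eq:reduction}.

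On $R_{A'}$ we have $m_{A'}>0$. This forces $s_{A'}>0$ and $s_{A'}\ge s_B$ for all non-empty $B\subseteq A'$. Also, for every non-empty $B$ with $|B|\le d$,
\[
\sum_{A'\supseteq B}\E[s_{A'}^2\,|\,\cF_B]=2^{d-|B|}s_B^2 .
\]
It follows that $\sum_{A'\supseteq B}\P(R_{A'}\,|\,\cF_B)\le2^d$; the sum vanishes where $s_B=0$. Finally, $\P(R_{A'}\,|\,\cF_A)=\P(R_{A'}\,|\,\cF_{A\cap A'})$ by independence. Grouping the sets $A'\ni k$ according to $B=A\cap A'$ proves the second claim.
\end{proof}

\subsection{Lower bound on the derivative}

Set $t:=1/(2r)$.

\begin{proposition}\label{prop:lower}
Let $J$ be a random subset of $\T\setminus A$, independent of $\omega$, which omits each index independently with probability $t$. There is a universal $C_0\ge1$ such that, a.s.\ on $R_A$,
\[
\P\big(\E_J|\delta_Ag|\ge(C_0r)^{-d}s_A\ \big|\ \cF_A\big)\ge C_0^{-d}.
\]
\end{proposition}

\begin{proof}
We work conditionally on $(\omega_i)_{i\in A}$, on the event $R_A$. Thus $s:=s_A$, $\tau:=\tau_A$ and $m:=m_A$ are constants. Let $\ell:=d-|A|$.

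Let $(c_i)_{i\notin A}$ be independent fair coins, and set
\[
J':=\{i:c_i=1\},\qquad Y:=\E_{J'}\delta_Ag=\sum_{S\supseteq A,\ S\cap J'=\emptyset}g_S .
\]
Then $Y$ is a function of the independent pairs $z_i=(c_i,\omega_i)$, $i\notin A$. By conditional orthogonality, $\E[Y^2]=\tau^2$. We first show that $\bar y:=\E|Y|$ is not much smaller than $s$.

For $P\subseteq\T\setminus A$ with $|P|=\ell$, let $u_P:=g_{A\cup P}\one_{\Gamma_{A,A\cup P}}$, and put $H:=\sum_P\delta_Pu_P$. By orthogonality, and because $\delta_Pg_{A\cup P}=g_{A\cup P}$,
\[
\E[YH]=2^{-\ell}\sum_P\E[g_{A\cup P}\,u_P]=2^{-\ell}m\ge2^{-2d-1}s^2 .
\]
For $B\subseteq P$, the function $u_P$ vanishes unless $s_{A\cup B}\le s$. Therefore
\[
\sum_{P\supseteq B}\E[u_P^2\,|\,\cF_B]\le s_{A\cup B}^2\one_{\{s_{A\cup B}\le s\}}\le s^2,
\]
and Lemma~\ref{lem:moment} gives $\|H\|_{2r}\le(5r)^ds$. By H\"older's inequality,
\[
2^{-2d-1}s^2\le\|Y\|_{\frac{2r}{2r-1}}\|H\|_{2r}\le\bar y^{\,1-1/r}\,\tau^{1/r}\,(5r)^ds .
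\]
On $R_A$ we have $\tau^2\le2^{d+1}e^{rd}s^2$, so $\tau^{1/r}\le C^ds^{1/r}$. Hence $(s/\bar y)^{1-1/r}\le(Cr)^d$. Since $r^{1/(r-1)}\le2$, we conclude that
\begin{equation}\label{eq:ybar}
s\le(Cr)^d\,\bar y .
\end{equation}

We now apply Lemma~\ref{lem:entropy} to $X:=|Y|/\bar y$. Here $G\subseteq\T\setminus A$ contains each index independently with probability $\alpha=1/r$. By \eqref{eq:ybar},
\[
\alpha\log\E[X^2]\le\frac1r\log\big(2^{d+1}e^{rd}(Cr)^{2d}\big)\le Cd ,
\]
so $\P(X_G\ge\frac12)\ge C^{-d}$.

Let $J$ consist of all indices of $\T\setminus A$ except those $i\in G$ with $c_i=0$. It has the law required in the statement. From $|Y|\le\E_{J'}|\delta_Ag|$ we get $\bar y\,X_G\le\E_J|\delta_Ag|$. Together with \eqref{eq:ybar}, this completes the proof.
\end{proof}

\subsection{Upper bound on the derivative}

For $J\subseteq\T$ and $k\in\T$, define
\[
u_k^J:=\frac{\E_JF_k}{\E_{J\cup k}F_k},
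\]
with $u_k^J:=1$ where the denominator vanishes (the numerator then vanishes a.s.). Note that $u_k^J=1$ if $k\in J$. By \eqref{eq:P3} and Minkowski's inequality,
\begin{equation}\label{eq:u}
\E_k\big[(u_k^J)^{d+1}\big]\le K^{d+1}.
\end{equation}
For $J\cap A=\emptyset$ and $k\in A$, we set
\[
U_k:=\max_{B\subseteq A}u_k^{J\cup B}\ge1,\qquad
\beta_k:=\E_{J\cup A}F_k,\qquad
\Theta_k:=\sum_{B\subseteq A}\E_{J\cup B\cup k}F_k .
\]
The next lemma is the source of the exponent $d+1$. Each coordinate of $A$ costs one factor $U_k$ to integrate out, and all these factors can be charged to a single coordinate.

\begin{lemma}\label{lem:upper}
Almost surely,
\[
\big(\E_J|\delta_Ag|\big)^2\le6^d\sum_{k\in A}U_k^{d+1}\beta_k\Theta_k .
\]
\end{lemma}

\begin{proof}
Expanding $\delta_{A\setminus k}$ and using \eqref{eq:P1}, for every $k\in A$ we get
\begin{equation}\label{eq:first}
\E_J|\delta_Ag|\le\sum_{B\subseteq A\setminus k}\E_{J\cup B}F_k\le U_k\Theta_k .
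\end{equation}
Let $D:=\max_{k\in A}U_k^d\beta_k$. It suffices to prove $\E_J|\delta_Ag|\le6^dD$, and then to multiply by \eqref{eq:first} for an index $k$ attaining $D$.

Only finitely many a.s.\ inequalities are involved, so we may argue at a fixed $\omega$. Choose $k_1\in A$ minimising $U_k$. Fix $B\subseteq A\setminus k_1$ and list $A\setminus B=\{k_1,\dots,k_n\}$ so that $U_{k_1}\le\dots\le U_{k_n}$. Put
\[
J_j:=J\cup B\cup\{k_1,\dots,k_j\},\qquad b_j:=\E_{J_{j-1}}F_{k_j}.
\]
By definition, $b_j\le U_{k_j}\E_{J_j}F_{k_j}$. For $m>j$ we have $k_j\in J_{m-1}$, so \eqref{eq:P2} gives
\[
\E_{J_{m-1}}F_{k_j}\le\E_{J_m}F_{k_j}+2b_m .
\]
Since $J_n=J\cup A$, summing over $m$ yields
\[
b_j\le U_{k_j}\Big(\beta_{k_j}+2\sum_{m>j}b_m\Big).
\]
The $U_{k_j}$ are non-decreasing and at least $1$, and $1+2\sum_{j<m\le n}3^{n-m}=3^{n-j}$. Hence downward induction on $j$ gives
\[
b_j\le3^{n-j}\max_{m\ge j}U_{k_m}^{\,n-j+1}\beta_{k_m}.
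\]
In particular, $\E_{J\cup B}F_{k_1}=b_1\le3^dD$. Summing over $B$ in \eqref{eq:first}, with $k=k_1$, proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:level}}

Let $\mathbf J\subseteq\T$ omit each index independently with probability $t$, and let $\mathbf E$ denote the average over $\mathbf J$ alone. Define
\[
\Xi_k:=\mathbf E\big[(u_k^{\mathbf J})^{d+1}\big],\qquad\Psi_k:=\mathbf E\big[\E_{\mathbf J\cup k}F_k\big].
\]
These variables do not involve any set $A$. The variable $\Psi_k$ does not depend on $\omega_k$ and has mean $I_k$. By \eqref{eq:u},
\begin{equation}\label{eq:XiPsi}
\E[\Xi_k\Psi_k]\le K^{d+1}I_k .
\end{equation}

Fix $A$ and take $J:=\mathbf J\setminus A$, which has the law in Proposition~\ref{prop:lower}. For every $B\subseteq A$, the event $\{\mathbf J\cap A=B\}$ is independent of $J$ and has probability at least $t^d$. Hence, for $k\in A$,
\[
\mathbf E[U_k^{d+1}]\le t^{-d}\,\Xi_k,\qquad\mathbf E[\Theta_k]\le t^{-d}\,\Psi_k .
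\]
We also have $\E[\beta_k\,|\,\cF_A]=I_k$, and $\E[N_k\,|\,\cF_A]\le4^d$ by Lemma~\ref{lem:sparse}.

Let $M:=8d\,C_0^d$. By Markov's inequality, conditionally on $\cF_A$, the bounds
\[
U_k^{d+1}\le Mt^{-d}\Xi_k,\qquad\Theta_k\le Mt^{-d}\Psi_k,\qquad\beta_k\le MI_k,\qquad N_k\le4^dM
\]
hold for all $k\in A$, except with probability at most $4d/M=\frac12C_0^{-d}$. We combine this with Proposition~\ref{prop:lower} and Lemma~\ref{lem:upper}. On $R_A$, with conditional probability at least $\frac12C_0^{-d}$, we obtain
\[
s_A^2\le(C_0r)^{2d}\,6^dM^3t^{-2d}\sum_{k\in A}I_k\,\Xi_k\Psi_k\,\one_{\{N_k\le4^dM\}} .
\]
Since $s_A$ and $R_A$ are $\cF_A$-measurable, it follows that
\[
\E[s_A^2\one_{R_A}]\le(Cr)^{4d}\sum_{k\in A}I_k\,\E\big[\Xi_k\Psi_k\,\one_{R_A}\one_{\{N_k\le4^dM\}}\big].
\]
We sum over $A$, using $\sum_{A\ni k}\one_{R_A}=N_k$ and $4^dM\le C^d$. By \eqref{eq:XiPsi},
\[
\sum_A\E[s_A^2\one_{R_A}]\le(Cr)^{4d}\sum_kI_k\,\E[\Xi_k\Psi_k]\le(Cr)^{4d}K^{d+1}W .
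\]
In view of \eqref{eq:reduction}, this proves \eqref{eq:level}. The choice $r=2+\lceil d^{-1}\log^+(V/W)\rceil$ gives \eqref{eq:levellog}. \qed

\subsection{Proof of Theorem~\ref{th:enhanced}}

For \eqref{eq:cov} and \eqref{eq:covinf} we may assume $0<W\le V$. Indeed, $g$ is constant if $W=0$, and both bounds are trivial if $W>V$. Let $\Lambda:=\log(V/W)$.

Condition $\RH(d+1,K)$ implies $\RH(\ell+1,K)$ for $1\le\ell\le d$. Since $(1+x)^4\le Ce^{x/2}$ for $x\ge0$, the bound \eqref{eq:levellog} gives
\[
\|g^{(\ell)}\|_2^2\le(CK^2)^\ell\,We^{\Lambda/2}=(CK^2)^\ell\sqrt{WV}.
\]
Inserting this in \eqref{eq:chaos} proves \eqref{eq:cov}, which also holds trivially for $d=0$.

Under $\RH(\infty,K)$ we may take $d=\lfloor\Lambda/(4\log(CK^2))\rfloor$. The two terms in \eqref{eq:cov} are then at most $Ve^{-\Lambda/4}$ and $Ve^{-\eps\Lambda/(4\log(CK^2))}$, which proves \eqref{eq:covinf}.

Finally, apply \eqref{eq:cov} with $d=\lfloor q\rfloor-1$ to $\varphi(f_N)$ and $\psi(f_N)$, after dividing by the Lipschitz constants. The Cauchy--Schwarz inequality in \eqref{eq:chaos} then gives \eqref{eq:limsup}. The last assertion follows by letting $q\to\infty$. \qed

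\section{Proof of the counterexamples}\label{sec:sharp}

We prove Theorem~\ref{th:sharp}. We use a fresh set of variables for each $N$, and let $L=L_N\to\infty$ with $L_1$ large.

\subsection{Construction}

Put $p:=L^{-q}$ and
\[
X_i:=\sigma_i\big(1+(L-1)\xi_i\big),
\]
where the $\sigma_i$ are uniform signs and the $\xi_i$ are Bernoulli of mean $p$, all independent. Then $|X_i|\ge1$ and $\E|X_i|^q\le2$. Thus $\omega_i:=X_i/\|X_i\|_2$ has the required moments, and $\sigma_i,\xi_i$ are functions of $\omega_i$.

Let $n:=\lfloor L^{q-b}\rfloor$ and $\nu:=np$. Then $\nu\sim L^{-b}$, so $\nu L\to0$ and $\nu L^2\to\infty$. Let $\pi_j\le\nu^j/j!$ be the probability that a $\mathrm{Bin}(n,p)$ variable equals $j$. We have $\pi_d\sim\nu^d/d!$.

We take $m:=\lceil1/\pi_d\rceil$ disjoint blocks $B$ of $n$ variables each, and set
\[
j_B:=\sum_{i\in B}\xi_i,\qquad\sigma_B:=\prod_{i\in B}\sigma_i .
\]
The $\sigma_B$ are independent uniform signs, independent of $(\xi_i)$. We record that
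\begin{equation}\label{eq:small}
\begin{gathered}
m\,\P(j_B>d)\le m\nu^{d+1}\to0,\qquad
m\sum_{j<d}\pi_jL^{2(j-d)}=O\Big(\frac1{\nu L^2}\Big)\to0,\\
mnL^{-2d}=O\big(L^{q-b-d(2-b)}\big)\to0 .
\end{gathered}
\end{equation}

To detect the $d$-th chaos we use
\[
H:=\sum_BH_B,\qquad H_B:=\sum_{S\subseteq B,\ |S|=d}\ \prod_{i\in S}(\xi_i-p).
\]
We have $H=H^{(d)}$ and $\E[H_B^2]=\binom nd(p(1-p))^d\sim\pi_d$, so $\|H\|_2\to1$. On $\{j_B=d\}$ we have $H_B=(1-p)^d+O(\nu)$. Therefore
\begin{equation}\label{eq:H}
m\,\E[H_B\one_{\{j_B=d\}}]\to1,\qquad m\,\E[H_B\one_{\{j_B>d\}}]\to0,
\end{equation}
where the second limit follows from \eqref{eq:small} and the Cauchy--Schwarz inequality.

\subsection{Proof of part (1)}

Consider the polynomial chaos
\[
f_N:=L^{-d}\sum_B\prod_{i\in B}X_i=\sum_B\sigma_BL^{j_B-d}.
\]
Each influence satisfies $\E|\delta_if_N|=L^{-d}(\E|X_i|)^n\le L^{-d}e^{\nu L}$. Hence $\cW[f_N]\to0$ by \eqref{eq:small}.

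By \eqref{eq:small} again, the blocks with $j_B<d$ contribute $o(1)$ in $L^2$. For the other blocks, we condition on $(\xi_i)$ and use $\E|\sum_B\sigma_Ba_B|^b\le\sum_B|a_B|^b$. The $b$-th moment of their contribution is then at most $m\sum_{j\ge d}\pi_jL^{b(j-d)}$. This is bounded because $\nu L^b\le1$. So $f_N$ is bounded in $L^b$.

With probability tending to one, no block has $j_B>d$. Let $\mathcal N$ be the number of blocks with $j_B=d$. A sum of $\mathcal N$ signs has the parity of $\mathcal N$, so $\cos(\pi f_N)-(-1)^{\mathcal N}\to0$ in probability, and hence in $L^2$. By independence of the blocks and \eqref{eq:H},
\[
\E[(-1)^{\mathcal N}H]=-2m\,(1-2\pi_d)^{m-1}\,\E[H_B\one_{\{j_B=d\}}]\to-2e^{-2}.
\]
Since $H=H^{(d)}$ and $\|H\|_2\to1$, part (1) follows.

\subsection{Proof of part (2)}

Define
\[
h_N:=\sum_B\Big(\sigma_BL^{\min(j_B,d)-d}+\one_{\{j_B\ge d\}}\Big).
\]
Its mean and variance are bounded, by \eqref{eq:small} and $m\pi_d\to1$. By \eqref{eq:H}, $\E[h_NH]\to1$. This gives the lower bound on $\|h_N^{(d)}\|_2^2$.

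Fix $i\in B$ and all variables other than $\omega_i$. Let $j':=j_B-\xi_i$ and $a:=L^{\min(j',d)-d}$. Let $w$ be the term of block $B$ in $h_N$, minus $\one_{\{j'\ge d\}}$. If $\xi_i=0$, then $w=\pm a$, each sign having probability $(1-p)/2$. If $\xi_i=1$, then $|w|\le La+\one_{\{j'=d-1\}}\le2La$. Thus $|w|\le2a|X_i|$ in all cases, and
\[
\|\nabla_ih_N\|_{L^q(\mu_i)}\le4a\|X_i\|_q\le6a,\qquad
\|\nabla_ih_N\|_{L^1(\mu_i)}\ge(1-p)^2a\ge a/2 .
\]
This proves $\RH(q,12)$. Finally, $\E[\nabla_ih_N]\le6\,\E[a]\le6L^{-d}e^{\nu L}$, so $\cW[h_N]\to0$ by \eqref{eq:small}. \qed

\appendix
\section{Proof of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
The case $\ell=0$ is trivial. Let $\omega'$ be an independent copy of $\omega$, and let $\omega^D$ agree with $\omega'$ on $D$ and with $\omega$ elsewhere. Set
\[
\Delta_P:=\sum_{D\subseteq P}(-1)^{|D|}u_P(\omega^D),\qquad v_P:=2^\ell\sum_{D\subseteq P}u_P(\omega^D)^2 .
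\]
Then $\delta_Pu_P=\E[\Delta_P\,|\,\omega]$ and $\Delta_P^2\le v_P$.

Exchanging $\omega_i$ and $\omega_i'$ changes the sign of $\Delta_P$ if $i\in P$, and leaves it unchanged otherwise. So $\sum_P\Delta_P$ has the same law as $\sum_P\Delta_P\prod_{i\in P}\sigma_i$, for independent uniform signs $\sigma_i$. Bonami's inequality \cite[Theorem~9.21]{OD} states that $\|Q\|_{2r}\le(2r-1)^{\ell/2}\|Q\|_2$ for polynomials $Q$ of degree at most $\ell$ in such signs. With Jensen's inequality, it gives
\begin{equation}\label{eq:bonami}
\Big\|\sum_P\delta_Pu_P\Big\|_{2r}\le(2r)^{\ell/2}\Big\|\sum_Pv_P\Big\|_r^{1/2}.
\end{equation}

Let $\mathcal G_B:=\sigma(\omega_i,\omega_i':i\in B)$. The hypothesis implies $\sum_{P\supseteq B}\E[v_P\,|\,\mathcal G_B]\le4^\ell s^2$. Let $G$ be any set with $|G|\le r\ell$. It has at most $(er)^\ell$ subsets of size at most $\ell$. Grouping the sets $P$ according to $P\cap G$, we get
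\[
\E\Big[\sum_Pv_P\,\Big|\,\mathcal G_G\Big]\le(4er)^\ell s^2 .
\]
Expand $(\sum_Pv_P)^r$ and integrate one factor at a time, taking for $G$ the union of the sets in the remaining factors. This yields $\|\sum_Pv_P\|_r\le(4er)^\ell s^2$. The claim follows from \eqref{eq:bonami}, since $8e<25$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Label the indices $1,\dots,n$ and write $[i]:=\{1,\dots,i\}$. For deterministic $B$, let $h(B):=\E[X_B\log X_B]$. For $i\notin B$, the increment $h(B\cup i)-h(B)$ is the expected entropy of $X_{B\cup i}$ as a function of $z_i$. The entropy functional is convex, so by Jensen's inequality this increment is non-decreasing in $B$. Telescoping gives
\[
h(B)\le\sum_{i\in B}\big(h([i])-h([i-1])\big).
\]
Averaging over $B=G$, and applying Jensen's inequality under the measure $X\,\mathrm d\P$, we obtain
\[
\E[X_G\log X_G]\le\alpha\,\E[X\log X]\le\alpha\log\E[X^2].
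\]

Put $a:=1+\alpha\log\E[X^2]$. Since $x\log x\ge-1$, we have $\E[X_G\log^+X_G]\le a$. Hence $\E[X_G\one_{\{X_G>e^{4a}\}}]\le\frac14$. Also $\E[X_G\one_{\{X_G<1/2\}}]\le\frac12$, while $\E[X_G]=1$. Therefore $e^{4a}\,\P(X_G\ge\frac12)\ge\frac14$.
\end{proof}

\begin{thebibliography}{KLLM}

\bibitem[AHT]{AHT} D.~Ahlberg, M.~Hillairet, E.~Toropova, \emph{Noise sensitivity in last-passage percolation}, arXiv:2601.05361.

\bibitem[BKS]{BKS} I.~Benjamini, G.~Kalai, O.~Schramm, \emph{Noise sensitivity of Boolean functions and applications to percolation}, Publ. Math. IH\'ES 90 (1999), 5--43.

\bibitem[Bou]{Bou} J.~Bourgain, appendix to E.~Friedgut, \emph{Sharp thresholds of graph properties, and the $k$-SAT problem}, J. Amer. Math. Soc. 12 (1999), 1017--1054.

\bibitem[CD]{CD} F.~Caravenna, A.~Donadini, \emph{Enhanced noise sensitivity, 2D directed polymers and Stochastic Heat Flow}, arXiv:2507.10379.

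\bibitem[CSZ]{CSZ} F.~Caravenna, R.~Sun, N.~Zygouras, \emph{The critical 2d Stochastic Heat Flow}, Invent. Math. 233 (2023), 325--460.

\bibitem[CGFS]{CGFS} F.~Chung, R.~Graham, P.~Frankl, J.~Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A 43 (1986), 23--37.

\bibitem[GT]{GT} Y.~Gu, L.-C.~Tsai, \emph{Stochastic heat flow is a black noise}, preprint (2025).

\bibitem[IZ]{IZ} P.~Ivanisvili, H.~Zhang, \emph{On the Eldan--Gross inequality}, preprint (2024).

\bibitem[KLLM]{KLLM} P.~Keevash, N.~Lifshitz, E.~Long, D.~Minzer, \emph{Hypercontractivity for global functions and sharp thresholds}, J. Amer. Math. Soc. 37 (2024), 245--279.

\bibitem[KK]{KK} N.~Keller, G.~Kindler, \emph{Quantitative relation between noise sensitivity and influences}, Combinatorica 33 (2013), 45--71.

\bibitem[KLM]{KLM} N.~Keller, N.~Lifshitz, O.~Marcus, \emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356.

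\bibitem[KS]{KS} W.~Krakowiak, J.~Szulga, \emph{Hypercontraction principle and random multilinear forms}, Probab. Theory Related Fields 77 (1988), 325--342.

\bibitem[New]{New} C.~M.~Newman, \emph{Normal fluctuations and the FKG inequalities}, Comm. Math. Phys. 74 (1980), 119--128.

\bibitem[OD]{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem[RX]{RX} \'E.~Ricard, Q.~Xu, \emph{A noncommutative martingale convexity inequality}, Ann. Probab. 44 (2016), 867--882.

\end{thebibliography}

\end{document}
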